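\documentclass[11pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\no}{\noindent}
\def\eps{\varepsilon}
\def\til{\widetilde}
\def\ha{\widehat}
\def\sem{\setminus}
\def\lin{\overline}
\def\vphi{\varphi}
\def\del{\delta}
\DeclareMathOperator{\ccap}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\LERW}{LERW}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
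\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Convergence of LERW between Interior Points\\ via Hadamard's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem that loop-erased random walk between two interior points of a finitely connected domain converges to continuous LERW, a whole-plane SLE$_2$ with a drift. By Hadamard's formula, the Poisson kernel martingale is the derivative of the Green function along the curve, both on the lattice and in the limit. So the convergence of Green functions identifies the limit, and the convergence of discrete Poisson kernels is never needed. No earlier theorem on SLE or on scaling limits of LERW is used.
\end{abstract}

\section{Introduction}
This paper revisits the main theorem of Zhan's paper \cite{int-LERW}. Lawler, Schramm and Werner \cite{LSW} had proved that loop-erased random walk (LERW) in a simply connected domain converges to radial SLE$_2$, and Zhan \cite{LERW} had treated LERW started from the boundary of a finitely connected domain. In \cite{int-LERW} the starting point is moved into the interior.

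Let $0$ and $z_e$ be two finite points of a finitely connected domain $D$. Run a simple random walk on $\del\Z^2$ from $0$, conditioned to reach the vertex $w$ nearest to $z_e$ before leaving $D$, and erase its loops. The theorem says that this path converges in law, uniformly up to a time-change, to the whole-plane Loewner curve whose driving function solves
\begin{equation}\xi(t)=B^{(2)}_\R(t)+2\int_{-\infty}^t X^\xi(s)\,ds.\label{intro-eqn}\end{equation}
Here $B^{(2)}_\R$ is the driving function of whole-plane SLE$_2$, and $X^\xi$ is the logarithmic derivative, at the tip, of the Poisson kernel of the slit domain seen from $z_e$. The limit is called continuous LERW. We prove this as Theorem \ref{main}, with the hypotheses and conclusion of \cite[Theorem 6.1]{int-LERW}. In particular $\pa D$ may be rough, and $D$ may be unbounded or the whole sphere.

\vskip 3mm

The proof in \cite{int-LERW} rests on the martingale $M_n(v)=H_n(v)/H_n(w)$ of \cite{LSW}, where $H_n(v)$ is the probability that a walk from $v$ leaves the slit domain at the tip of the first $n$ steps of the LERW. One shows that $M_n$ is uniformly close to a continuous Poisson kernel. One then expands that kernel with uniform errors, applies Skorokhod embedding, passes from driving functions to curves, and glues local couplings. Several of these steps are done by reference to \cite{LERW}. The framework of Kemppainen and Smirnov \cite{KS} replaces the later steps by crossing estimates and compactness; see \cite{CW} for LERW in simply connected domains. But the first step remains. It compares two vanishing probabilities at a rough boundary point, and it needs an argument of its own \cite{LSW,LERW,CS,YY}.

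We remove this step. Let $G_n$ be the discrete Green function of the domain slit by $n$ steps. Deleting one vertex changes it by a matrix of rank one, so
\begin{equation}M_{n+1}(v)=\frac{G_n(v,w)-G_{n+1}(v,w)}{G_n(w,w)-G_{n+1}(w,w)}.\label{intro-key}\end{equation}
Thus, if $-G_n(w,w)$ is used as the clock, the time integral of the martingale is an increment of $-G_n(v,w)$. Hadamard's formula says the same for a continuous curve. Green functions at interior points converge by Donsker's theorem, and the martingale property can be tested on time integrals. So it passes to the limit (Proposition \ref{limit-mart}). We have not found this use of (\ref{intro-key}) in the literature.

The rest of the proof is also short. Run on the clock of the underlying walk, the LERW inherits the modulus of continuity of that walk, so it is tight. One application of the Beurling estimate shows that its limits are simple curves. It\^o's formula then shows that their driving functions solve (\ref{intro-eqn}), and Gronwall's inequality gives uniqueness. The existence of the solution and of its trace come out of the limit. Discrete driving functions never appear.

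\vskip 3mm

Several ingredients are borrowed. The plan of taking a subsequential limit first and identifying it by a martingale is that of \cite{Smi,KS}. The continuous clock is the one in \cite[(3.3)]{LERW}. Hadamard's formula was applied to the continuum analysis of massive LERW in \cite{MS,CW}, and a discrete version is used for the Gaussian free field in \cite{HMP}. That limits of LERW are simple is due to Schramm \cite{Sch}. Our Lemma \ref{tail} is a variant of his quasi-loop argument, with the loop-erasure indexed by the times of the underlying path as in \cite{LEBM}. Lemma \ref{PDE} is \cite[Lemma 3.1]{int-LERW} with a different proof, and the comparison on two circles in Lemma \ref{Lip} comes from \cite[Lemma 4.3]{int-LERW}. Whatever we need from these sources is proved below.

There are other approaches to planar LERW. Kozma \cite{Koz} proves that the limit exists without identifying it. Lawler and Viklund \cite{LV} use the sharp asymptotics of the one-point function of chordal LERW as their observable. Cai \cite{Cai} characterizes the chordal limit in a Jordan domain, as a random set, through loop soups and moments of the Green function of its complement. These works do not treat (\ref{intro-eqn}). For our part, we do not treat the boundary targets outlined in \cite[Section 6.5]{int-LERW}.

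\vskip 3mm

Section \ref{prelim} collects notation and classical facts. Section \ref{continuous} defines continuous LERW and characterizes it by a martingale property. Section \ref{uniqueness} proves uniqueness for (\ref{intro-eqn}). Section \ref{discrete} proves the convergence, and derives conformal invariance from it. The background needed is textbook material on conformal maps, random walk and stochastic calculus.

\section{Preliminary}\label{prelim}
\subsection{Some notation}
We write $\ha\C$ for the Riemann sphere and $\B(z;r)$ for an open disc. Boundaries are taken in $\ha\C$. As in \cite{LERW}, a domain in $\ha\C$ is {\it finitely connected} if its complement has finitely many components, possibly none, and none of them is a single point. Throughout, $D$ is such a domain, $0\in D$, and $z_e\in D\sem\{0,\infty\}$. A {\it hull} is a compact connected set $K\subset\C$ with more than one point and with connected complement. If $K\subset D$, then $D\sem K$ is again a finitely connected domain.

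For a finitely connected $\Om\ne\ha\C$ containing $z_e$, let $G_\Om$ be its Green function, normalized so that
$$R_\Om(z):=G_\Om(z,z_e)+\ln|z-z_e|$$
is harmonic in $\Om\cap\C$. This function increases with $\Om$. The letters $c,C$ denote positive constants that may change from line to line.

For curves in $\C$, defined on closed subintervals of $[-\infty,\infty]$, let $d(\gamma_1,\gamma_2)=\inf_\phi\sup|\gamma_1\circ\phi-\gamma_2|$, where $\phi$ runs over increasing homeomorphisms between the two intervals. Curves modulo distance zero form a complete separable metric space \cite{AB}. A nonconstant curve is simple, that is, at distance zero from an injective curve, if and only if it has no nonconstant closed subcurve.

\subsection{Whole-plane Loewner equation}
For a hull $K$, let $\vphi_K$ map $\ha\C\sem K$ conformally onto $\{|z|>1\}\cup\{\infty\}$ with $\vphi_K(z)\sim e^{-\ccap(K)}z$ at $\infty$. This defines the capacity $\ccap(K)\in\R$, and $\diam(K)\le4e^{\ccap(K)}$. We use two classical facts (see \cite[Chapter 4]{LawSLE}).

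First, a continuous $\xi:(-\infty,T)\to\R$ {\it drives} a unique increasing family of hulls $K_t\ni0$ with $\ccap(K_t)=t$ such that $\vphi_t=\vphi_{K_t}$ satisfies
\begin{equation}\pa_t\vphi_t=\vphi_t\,\frac{e^{i\xi(t)}+\vphi_t}{e^{i\xi(t)}-\vphi_t},\qquad \lim_{t\to-\infty}e^t\vphi_t(z)/z=1.\label{Loewner}\end{equation}
The limit is uniform outside any neighborhood of $0$. A point $z\ne0$ stays outside $K_t$ as long as $\vphi_t(z)$ stays away from the unit circle.

Second, a simple curve $\beta$ in $\C$ started from $0$ can be parameterized by capacity, on an interval $[-\infty,T]$. The hulls $K_t=\beta[-\infty,t]$ are then driven by a continuous $\xi$, unique up to a constant in $2\pi\Z$. Moreover $e^{i\xi(t)}$ is the image of the tip $\beta(t)$ under $\vphi_t$, and $\vphi_t(\beta(t,t+\eps])$ shrinks to this point as $\eps\to0$.

\subsection{Random walk and Green functions}
Let $S$ be simple random walk on $\del\Z^2$, linearly interpolated, with steps of duration $\del^2/2$. Multiples of $\del^2/2$ are called {\it step times}. We use Donsker's theorem, the discrete Harnack inequality, and the potential kernel \cite{LL}. The latter, suitably normalized, is a function $a_\del$ on $\del\Z^2$ such that $\frac14\sum_{v'\sim v}a_\del(v')-a_\del(v)=\frac\pi2\mathbf 1_{v=0}$, and $a_\del\to\ln|\cdot|$ locally uniformly in $\C\sem\{0\}$.

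By Donsker's theorem, if $\rho/\del$ is large, a walk started within $\del$ of the circle $\{|z|=2\rho\}$ has probability at least $c$ of tracing a circuit around $0$ before leaving $\{\rho<|z|<3\rho\}$. Iterating this gives the weak Beurling estimate: if $A\subset\ha\C$ is connected, $\dist(v,A)\le\theta$ and $A\not\subset\B(v;\rho)$, then
\begin{equation}\PP_v[S\mbox{ leaves }\B(v;\rho)\mbox{ without meeting }A]\le C((\theta+\del)/\rho)^c.\label{Beurling}\end{equation}
The same holds for Brownian motion, with $\del=0$.

For an open set $\Om$, let $G^\del_\Om(v,v')$ be $\pi/2$ times the expected number of visits to $v'$ that $S$, started from $v$, makes before leaving $\Om$. It is symmetric. Let $w$ be a vertex that tends to $z_e$ as $\del\to0$, and put $R^\del_\Om(v)=G^\del_\Om(v,w)+a_\del(v-w)$.

\begin{Lemma}\label{Green}
Let $\del\to0$ along a sequence, and let hulls $K^\del$ converge in the Hausdorff metric to a hull $K\subset D\sem\{z_e\}$. Then $R^\del_{D\sem K^\del}\to R_{D\sem K}$ locally uniformly in $(D\sem K)\cap\C$.
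\end{Lemma}
{\bf Proof.} Write $\Om^\del=D\sem K^\del$ and $\Om=D\sem K$. Let $v\to z\in\Om\sem\{z_e,\infty\}$. Couple the walks from $v$ so that they converge a.s.\ to a Brownian motion from $z$. Let $\tau^\del$ and $\tau<\infty$ be the exit times from $\Om^\del$ and $\Om$. Clearly $\liminf\tau^\del\ge\tau$. By time $\tau$ the walk has come within $o(1)$ of the complement of $\Om^\del$, whose components have diameters bounded below. Apply (\ref{Beurling}) when the walk first comes within $\theta$ of this complement, and let $\theta\to0$. This shows that $\tau^\del\to\tau$ in probability.

Take a disc $\Delta=\B(z_e;\rho)$ with closure in $\Om\sem\{z\}$, and let $\Delta'=\B(z_e;\rho/e)$. Then $G_\Delta(\cdot,z_e)=1$ on $\pa\Delta'$. If $\sigma$ is the first step time outside $\Delta$, then uniformly for $v'$ within $\del$ of $\pa\Delta'$,
$$G^\del_\Delta(v',w)=\EE_{v'}[a_\del(S_\sigma-w)]-a_\del(v'-w)=1+o(1).$$
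So the strong Markov property gives $G^\del_{\Om^\del}(v,w)=(1+o(1))\EE[N^\del]$ and $G_\Om(z,z_e)=\EE[N]$, where $N^\del$ and $N$ count the passages from outside $\Delta$ into $\Delta'$ before $\tau^\del$ and $\tau$. By the first paragraph, $N^\del\to N$ in probability. By the same paragraph and compactness, a walk that has just left $\Delta$ has probability at least $c$ of leaving $\Om^\del$ before it returns to $\Delta'$. So the $N^\del$ have uniform geometric tails, and $\EE[N^\del]\to\EE[N]$.

This proves locally uniform convergence away from $z_e$. Since $R^\del_{\Om^\del}$ is discrete harmonic in $\Delta$, it equals $\EE_\cdot[R^\del_{\Om^\del}(S_\sigma)]$ there, and Donsker's theorem extends the convergence to $\Delta$. $\Box$

\section{Continuous LERW}\label{continuous}
\subsection{Continuous interior LERW}
Call a continuous $\xi:(-\infty,T)\to\R$ {\it admissible} if $K_t\subset D\sem\{z_e\}$ for all $t<T$. Write $D_t=D\sem K_t$, $G_t=G_{D_t}(\cdot,z_e)$ and $R_t=R_{D_t}$. If $F$ is harmonic in $D_t$ near $K_t$ and tends to $0$ at $K_t$, then $F(\vphi_t^{-1}(e^{y+ix}))$ extends across $y=0$ by reflection. Let $\pn F(x)$ be its $y$-derivative at $y=0$. Put
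$$Z_t(x)=\pn G_t(x)>0,\qquad X^\xi(t)=Z_t'(\xi(t))/Z_t(\xi(t)).$$
This is the drift of \cite[(1.1)]{int-LERW}. For a continuous $f:\R\to\R$, a {\it solution} of
\begin{equation}\xi(t)=f(t)+2\int_{-\infty}^tX^\xi(s)\,ds\label{eqn}\end{equation}
is an admissible $\xi$ that satisfies it on some interval $(-\infty,T)$. It is {\it maximal} if it has no extension to a longer interval.

Let $B^{(2)}_\R$ be $\sqrt2$ times a two-sided standard Brownian motion, plus an independent uniform variable on $[0,2\pi)$.

\begin{Theorem}\label{well-posed}
(i) If $\xi$ is admissible, then $X^\xi(t)=O(e^{t/4})$ as $t\to-\infty$.\\
(ii) Two solutions of (\ref{eqn}) with the same $f$ agree on their common interval.\\
(iii) For $f=B^{(2)}_\R$ there is a.s.\ a maximal solution, and it drives a simple curve in $D\cap\C$ from $0$ to $z_e$.
\end{Theorem}

The curve in (iii) is the $\LERW(D;0\to z_e)$ curve of \cite{int-LERW}. Parts (i) and (ii) are proved in Section \ref{uniqueness}, independently of the rest of this section. Part (iii) is obtained together with the main theorem in Section \ref{end}, and is not used before that.

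\subsection{Hadamard's formula}
In the rest of this section, $\beta:[-\infty,T]\to D\cap\C$ is a simple curve from $0$ to $z_e$, parameterized by capacity and driven by $\xi$. For $f$ continuous on $\pa D$, let $\E_tf$ be the harmonic function in $D_t$ with boundary values $f$ on $\pa D$ and $0$ on $K_t$. If $D=\ha\C$, then $\E_t=0$. Let
$$p_t(z,x)=\Ree\frac{\vphi_t(z)+e^{ix}}{\vphi_t(z)-e^{ix}},\qquad P_t(\cdot,x)=(1-\E_t)\,p_t(\cdot,x).$$
We have $p_t(z,\cdot)=\pn G_{\ha\C\sem K_t}(z,\cdot)$ and $G_{D_t}(\cdot,z')=(1-\E_t)G_{\ha\C\sem K_t}(\cdot,z')$. So $P_t(z,\cdot)=\pn G_{D_t}(z,\cdot)>0$ is the Poisson kernel of $D_t$, and $Z_t=P_t(z_e,\cdot)$.

\begin{Lemma}\label{Hadamard}
Let $F_t=G_t$, or $F_t=\E_tf$ with $f$ fixed. For $z\in D_t$, $F_t(z)$ is $C^1$ in $t$, and
\begin{equation}\pa_tF_t(z)=-P_t(z,\xi(t))\,\pn F_t(\xi(t)).\label{Had}\end{equation}
If $F_t=G_t$ and $z=z_e$, the left side is read as $\pa_tR_t(z_e)$.
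\end{Lemma}
{\bf Proof.} The function $F_t-F_{t+\eps}$ is bounded and harmonic in $D_{t+\eps}$. Its boundary values are $F_t$ on the arc $\beta(t,t+\eps]$ and $0$ elsewhere. By the Beurling estimate they tend to $0$ with $\eps$, locally uniformly in $t$. So $F_t$ is continuous in $t$, and by reflection so is the right side of (\ref{Had}). It therefore suffices to compute the right derivative.

The function $\psi_\eps=(1-\E_{t+\eps})\ln|\vphi_t/\vphi_{t+\eps}|$ is also bounded and harmonic in $D_{t+\eps}$. Its boundary values are $\ln|\vphi_t|>0$ on the same arc and $0$ elsewhere. The image of the arc under $\vphi_t$ shrinks to $e^{i\xi(t)}$, so $F_t=(\pn F_t(\xi(t))+o(1))\ln|\vphi_t|$ on the arc. By the maximum principle,
$$F_t-F_{t+\eps}=(\pn F_t(\xi(t))+o(1))\,\psi_\eps.$$
By (\ref{Loewner}), $\ln|\vphi_t/\vphi_{t+\eps}|=\int_t^{t+\eps}p_s(\cdot,\xi(s))\,ds$. Hence $\psi_\eps(z)/\eps\to P_t(z,\xi(t))$. $\Box$

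\begin{Lemma}\label{PDE}
Let $Q_t(z,x)=P_t(z,x)/Z_t(x)$ for $z\in D_t$. Then $Q$ and all its $x$-derivatives are $C^1$ in $(t,x)$, and at $x=\xi(t)$,
$$\pa_tQ+\pa_x^2Q+2X^\xi(t)\,\pa_xQ=0.$$
\end{Lemma}
{\bf Proof.} The operators $\E_t$ do not increase the supremum norm. So by Lemma \ref{Hadamard} the product rule applies to $\E_t\pa_x^jp_t(\cdot,x)$, which gives the regularity. For $k=(\vphi_t+e^{ix})/(\vphi_t-e^{ix})$, a computation with (\ref{Loewner}) gives $\pa_x^2k=k(1-k^2)/2=-\pa_tk$ at $x=\xi(t)$. Thus $(\pa_t+\pa_x^2)p=0$ there, and only the derivative of $\E_t$ contributes to
$$(\pa_t+\pa_x^2)P_t(z,x)\big|_{x=\xi(t)}=P_t(z,\xi(t))\cdot\pn[\E_tp_t(\cdot,\xi(t))](\xi(t)).$$
The last factor does not depend on $z$. So $Z=P(z_e,\cdot)$ satisfies the same equation, and substituting $P=QZ$ gives the lemma. $\Box$

\subsection{Local martingales}
Let $M_t(z)=Q_t(z,\xi(t))$. This is the Poisson kernel of $D_t$ with the pole at the tip, normalized by $M_t(z_e)=1$. Define the clock $u(t)=-R_t(z_e)$. By Lemma \ref{Hadamard},
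$$u'(t)=Z_t(\xi(t))^2>0,\qquad \pa_tR_t(z)=-M_t(z)\,u'(t).$$
Since a point is polar, $u(t)$ tends to the constant $s_-:=-R_D(z_e)$ as $t\to-\infty$; here $s_-=-\infty$ if $D=\ha\C$. Koebe's $1/4$ theorem, applied to the image of $\ha\C\sem K_t$ under $z\mapsto1/z$, gives $e^{-u(t)}\le4|z_e||z-z_e|/|z|$ for $z\in K_t\sem\{0\}$. So for each $s_0$ there is $r>0$, not depending on $\beta$, such that
\begin{equation}\lin{\B(z_e;4r)}\subset D_t\quad\mbox{whenever }u(t)\le s_0.\label{Koebe}\end{equation}
Thus $u$ maps $(-\infty,T)$ onto $(s_-,\infty)$. Let $s\mapsto t_s$ be its inverse, and let $m_s=M_{t_s}$. For $s_-<s<s'\le s_0$ and $z\in\B(z_e;r)$,
\begin{equation}R_{t_s}(z)-R_{t_{s'}}(z)=\int_s^{s'}m_\sigma(z)\,d\sigma.\label{integrated}\end{equation}

\begin{Definition}
A random simple curve $\beta$ in $D\cap\C$ from $0$ to $z_e$ has the {\rm martingale property} if every $s_0>s_-$ has a neighborhood of $z_e$ associated to it such that, for each $z$ in that neighborhood, $(m_s(z),\,s_-<s\le s_0)$ is a martingale for the filtration generated by the curves $\beta|_{[-\infty,t_s]}$.
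\end{Definition}

\begin{Theorem}\label{char}
Suppose $\beta$ has the martingale property. Then, on an extension of the probability space, there is a copy $B$ of $B^{(2)}_\R$ such that a driving function of $\beta$ is a maximal solution of (\ref{eqn}) with $f=B$.
\end{Theorem}
{\bf Proof.} Let $(\F_t)$ be the filtration of $\beta$. Let $U\ni0$ be a bounded Jordan domain with $\lin U\subset D\sem\{z_e\}$, and let $\tau$ be the exit time of $\beta$ from $U$. Fix a constant $a$ with $4e^a<\dist(0,\pa U)$, so that $a<\tau$.

\vskip 2mm
{\it Step 1: $M_{t\wedge\tau}(z)$ is a martingale for every $z\in D\sem\lin U$.} By Harnack's inequality, $M_{t\wedge\tau}$ has a deterministic bound on each compact subset of the domain $D\sem\lin U$. Since $u(\tau)\le-R_{D\sem\lin U}(z_e)$, optional stopping at the times $u(t\wedge\tau)$ proves the claim for $z$ near $z_e$. For $t<t'$ and $A\in\F_t$, the function $\EE[M_{t'\wedge\tau}(z)-M_{t\wedge\tau}(z);A]$ is harmonic in $D\sem\lin U$. It vanishes near $z_e$, hence everywhere.

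\vskip 2mm
{\it Step 2: $\xi$ is a semimartingale on $[a,\tau]$.} Take a smooth Jordan curve $\alpha$ that surrounds $\lin U$ and lies, with its interior, in $D\cap\C$. With $\nu$ the outer normal, put
$$\Lambda(f,g)=\frac1{2\pi}\int_\alpha(g\,\pa_\nu f-f\,\pa_\nu g)\,|dz|,\qquad f_{0,t}=\ln|\vphi_t|,\qquad f_{1,t}=\tfrac12(\vphi_t-1/\lin{\vphi_t}).$$
In the coordinate $\vphi_t=e^{y+i\theta}$ we have $f_{0,t}=y$, $f_{1,t}=e^{i\theta}\sinh y$, and $p_t(\cdot,x)=\sum_{k\in\Z}e^{-|k|y}e^{ik(x-\theta)}$. By Green's identity, $\alpha$ may be replaced by a circle on which $y$ is a small constant. For $j=0,1$, this gives $\Lambda(f_{j,t},p_t(\cdot,x))=e^{ijx}$. Letting $y\to0$ gives $\Lambda(f_{j,t},\E_tp_t(\cdot,x))=0$. Hence $\Lambda(f_{j,t},M_t)=e^{ij\xi(t)}/Z_t(\xi(t))$, and
$$e^{i\xi(t)}=\Lambda(f_{1,t},M_t)/\Lambda(f_{0,t},M_t).$$
On $\alpha$, the processes $M_{t\wedge\tau}$ and $\pa_\nu M_{t\wedge\tau}$ are bounded martingales, while $f_{j,t}$ and $\pa_\nu f_{j,t}$ are adapted and $C^1$ in $t$. By integration by parts and Fubini's theorem, $\Lambda(f_{j,t},M_t)-\int_a^t\Lambda(\pa_sf_{j,s},M_s)\,ds$ is a local martingale on $[a,\tau]$. So $e^{i\xi}$ is a continuous semimartingale there. So is $\xi$, if we choose $\xi(a)\in[0,2\pi)$.

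\vskip 2mm
{\it Step 3: drift and variance.} Using Theorem \ref{well-posed}(i), define
$$B(t)=\xi(t)-2\int_{-\infty}^tX^\xi(s)\,ds,\qquad t<T.$$
On $[a,\tau]$, let $\mu_1$ be the signed measure given by the finite variation part of $B$, and let $d\mu_2=\frac12d\langle B\rangle-dt$. It\^o's formula holds in its usual form for adapted random functions with the regularity of Lemma \ref{PDE} \cite[Theorem 3.3.1]{Kun}. By that lemma, the finite variation part of $dM_t(z)$ is
$$\pa_xQ_t(z,\xi(t))\,d\mu_1+\pa_x^2Q_t(z,\xi(t))\,d\mu_2.$$
By Step 1, a.s.\ this vanishes for all $z$ in a countable dense subset of $D\sem\lin U$. Write $d\mu_j=c_j\,d\mu$ with $\mu=|\mu_1|+|\mu_2|$. Then for $\mu$-a.e.\ $t$, the harmonic function $c_1\pa_xQ_t(\cdot,\xi(t))+c_2\pa_x^2Q_t(\cdot,\xi(t))$ vanishes on an open set, hence on $D_t$. Up to a bounded term, $\pa_x^jQ_t(\cdot,x)$ is the real part of a rational function of $\vphi_t$ with a pole of order exactly $j+1$ at $e^{ix}$. So $c_2=c_1=0$, and $\mu=0$. Thus $B-B(a)$ is a local martingale on $[a,\tau]$ with $d\langle B\rangle=2\,dt$.

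\vskip 2mm
{\it Step 4: the two ends.} Each $K_t$ with $t<T$ lies in some such $U$ that is a polygon with rational vertices. So $T$ is the supremum of countably many times $\tau$, and the conclusion of Step 3 holds on $[a,T)$ for every constant $a<\ln(|z_e|/4)\le T$. As $T<\infty$, $B$ has a limit at $T$. Continue it by $\sqrt2$ times an independent Brownian motion. By L\'evy's theorem, $(B(a+\cdot)-B(a))/\sqrt2$ is a Brownian motion independent of $\F_a$, while $e^{iB(a)}$ is $\F_a$-measurable.

Applying this at $a'<a$ gives $|\EE[e^{ikB(a)}]|\le e^{-k^2(a-a')}$ for $k\in\Z$. Letting $a'\to-\infty$, we see that $e^{iB(a)}$ is uniform on the circle. Hence, for all very negative $a$, $e^{iB(0)}$ is uniform and independent of the increments of $B$ on $[a,\infty)$. Subtract from both $\xi$ and $B$ the multiple of $2\pi$ that puts $B(0)$ in $[0,2\pi)$. Then $B$ is a copy of $B^{(2)}_\R$, and $\xi$ solves (\ref{eqn}). It is maximal because any hull that contains all $K_t$, $t<T$, contains $z_e$. $\Box$

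\section{Uniqueness}\label{uniqueness}
We now prove Theorem \ref{well-posed}(i) and (ii). Let $\xi$ and $\til\xi$ be admissible, and mark the objects driven by $\til\xi$ with a tilde. Fix $t_1$ in both intervals, and let $t\le t_1$. We work on the cylinder $\{\zeta=y+ix:y>0,\ x\in\R/2\pi\Z\}$ through $\ell_t=\ln\vphi_t$, which satisfies
$$\pa_t\ell_t=-\coth((\ell_t-i\xi(t))/2).$$
Let $4h(t)$ be the minimum of $\Ree\ell_t$ and $\Ree\til\ell_t$ over $\{z_e\}\cup(\ha\C\sem D)$. Then $h=h(t)\ge h_1:=h(t_1)>0$, and $4h(t)=-t+O(1)$ as $t\to-\infty$ by (\ref{Loewner}). In this section $c$ and $C$ depend only on $h_1$.

The function $J=G_t\circ\ell_t^{-1}$ is positive and harmonic for $0<y<4h$, and vanishes at $y=0$. So
$$J=b_0y+\sum_{k\ne0}b_k\frac{\sinh ky}k\,e^{ikx},\qquad Z_t(x)=\sum_kb_ke^{ikx},\qquad|b_k|\le b_0\,\frac{4kh}{\sinh4kh}.$$
The bound holds because no Fourier coefficient of a positive function exceeds its mean. Also $J\ge cb_0y$ on $\{y=h_1\}$ by Harnack's inequality, and hence for $y\le h_1$. These facts give
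\begin{equation}Z_t\ge cb_0,\qquad|(\ln Z_t)'|+|(\ln Z_t)''|\le Ce^{-h},\qquad|\nabla J|\le Cb_0\ \mbox{ for }y\le3h.\label{Fourier}\end{equation}
The second bound proves Theorem \ref{well-posed}(i).

\begin{Lemma}\label{Lip}
Let $\eta(t)=\sup_{s\le t}|\xi(s)-\til\xi(s)|$. There is $c_0>0$, depending only on $h_1$, such that $|X^\xi(t)-X^{\til\xi}(t)|\le Ce^{-h(t)}\eta(t)$ whenever $\eta(t)\le c_0$.
\end{Lemma}
{\bf Proof.} Fix $z\in\C\sem K_t$ with $\Ree\ell_t(z)\ge h$. Since $\Ree\coth(\zeta/2)\ge\tanh(y/2)$, we have $\Ree\ell_s(z)\ge h+c(t-s)$ for $s\le t$. The derivative of $\coth(\zeta/2)$ is at most $Ce^{-y}$ in modulus for $y\ge h_1/2$. Let $g(s)=|\ell_s(z)-\til\ell_s(z)|$, with branches chosen so that $g(-\infty)=0$. As long as $g\le h_1/2$,
$$g(s)\le C\int_{-\infty}^se^{-h-c(t-s')}(g(s')+\eta(t))\,ds'.$$
By Gronwall's inequality, $g(s)\le\eps:=Ce^{-h}\eta(t)$. If $c_0$ is small, then $\eps<h_1/2$, so this bound persists up to $s=t$. Thus $\Phi=\til\ell_t\circ\ell_t^{-1}$ is defined on $\{y\ge h\}$ and moves points by at most $\eps$.

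Let $N_j$ be the maximum of $|J-\til J|$ on $\{y=jh\}$. Since $J-\til J$ vanishes at $y=0$, we have $N_1\le N_2/2$. On the other hand, $G_t-\til G_t$ is bounded and harmonic in $D_t\cap\{\Ree\ell_t>h\}$, and vanishes on $\pa D$. So the maximum of $|J-\til J\circ\Phi|$ on $\{y=2h\}$ is at most its maximum on $\{y=h\}$. With (\ref{Fourier}) this gives $N_2\le N_1+C\til b_0\eps$. Hence $N_2\le C\til b_0\eps$.

Now $|b_k-\til b_k|\le N_2k/\sinh2kh$, read as $N_2/(2h)$ for $k=0$. So $|Z_t-\til Z_t|+|Z_t'-\til Z_t'|\le C\til b_0\eps$. By symmetry we may assume that $\til b_0\le b_0$. Then (\ref{Fourier}) gives $|(\ln Z_t)'-(\ln\til Z_t)'|\le C\eps$. Finally, moving the argument of $(\ln Z_t)'$ from $\xi(t)$ to $\til\xi(t)$ costs at most $Ce^{-h}\eta(t)$, again by (\ref{Fourier}). $\Box$

\vskip 3mm
\no{\bf Proof of Theorem \ref{well-posed}(ii).} For two solutions, $\eta(t)\le2\int_{-\infty}^t|X^\xi-X^{\til\xi}|\,ds$. So $\eta$ is finite and continuous, and $\eta(-\infty)=0$. As long as $\eta\le c_0$, Lemma \ref{Lip} gives $\eta(t)\le C\int_{-\infty}^te^{-h(s)}\eta(s)\,ds$. Since $e^{-h}$ is integrable at $-\infty$, Gronwall's inequality forces $\eta=0$. So $\eta$ never reaches $c_0$, and $\eta(t_1)=0$. $\Box$

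\section{Scaling Limits of Discrete LERW}\label{discrete}
\subsection{Discrete LERW in grid approximation}
We recall the graph $D^\del$ of \cite{int-LERW}. Keep the vertices and edges of $\del\Z^2$ that lie in $D$. Cut every other edge issuing from such a vertex at its first point on $\pa D$, which becomes a boundary vertex. Then take the component of $0$. Random walk on $D^\del$ stopped at the boundary is just $S$ stopped on leaving $D$.

Let $w$ be an interior vertex of $D^\del$ nearest to $z_e$. Let $W$ be the walk from $0$, conditioned to reach $w$ before leaving $D$, and held constant once it is at $w$. Its loop-erasure starts with $q_\del(0)=0$. Unless $q_\del(n)$ is the final vertex of $W$, the next vertex $q_\del(n+1)$ is the one to which $W$ steps after its last visit to $q_\del(n)$. Linear interpolation gives a simple curve $q_\del:[0,\chi_\del]\to D$ from $0$ to $w$.

\begin{Theorem}\label{main}
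Let $\gamma_0(t)$, $-\infty<t<T_0$, be an $\LERW(D;0\to z_e)$ curve, and let $\eps>0$. For all sufficiently small $\del$, one can couple $q_\del$ with $\gamma_0$ and choose an increasing homeomorphism $\til u:(0,\chi_\del)\to(-\infty,T_0)$ so that
$$\PP\Big[\sup_{-\infty<t<T_0}|q_\del(\til u^{-1}(t))-\gamma_0(t)|<\eps\Big]>1-\eps.$$
\end{Theorem}

For $n<\chi_\del$, write $G^\del_n$ and $R^\del_n$ for $G^\del_\Om$ and $R^\del_\Om$ with $\Om=D\sem q_\del[0,n]$. Let $H_n(v)$ be the probability that $S$, started from $v$, leaves this set at $q_\del(n)$. Put
$$M^\del_n(v)=H_n(v)/H_n(w),\qquad u_n=-R^\del_n(w).$$
The sequence $u_n$ is increasing.

\begin{Proposition}\label{disc-mart}
Suppose $\lin{\B(z_e;4r)}\subset D\sem\{0\}$, $\del$ is small, and $v$ is a vertex in $\B(z_e;r)$. Let $n_*$ be the first $n$ with $|q_\del(n)-z_e|\le3r$. Then $M^\del_{n\wedge n_*}(v)$ is a martingale for the filtration of $q_\del$, bounded by an absolute constant, and
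\begin{equation}R^\del_n(v)-R^\del_{n+1}(v)=M^\del_{n+1}(v)\,(u_{n+1}-u_n),\qquad n<n_*.\label{disc-Had}\end{equation}
\end{Proposition}
{\bf Proof.} For $n\le n_*$, $H_n$ is positive and discrete harmonic in $\B(z_e;2r)$, so Harnack's inequality gives the bound. Let $n<n_*$. By the strong Markov property,
$$G^\del_n(\cdot,v')-G^\del_{n+1}(\cdot,v')=H_{n+1}(\cdot)\,G^\del_n(q_\del(n+1),v').$$
Evaluate this at $v$ and at $w$. The choice $v'=w$ gives (\ref{disc-Had}). The choice $v'=q_\del(n+1)$ gives $M^\del_{n+1}(v)=G^\del_n(v,v')/G^\del_n(w,v')$.

Given $q_\del[0,n]$, the part of $W$ after its last visit to $q_\del(n)$ is a walk conditioned to reach $w$ without leaving $D$ or returning to $q_\del[0,n]$. So $q_\del(n+1)=v'$ with probability proportional to $G^\del_n(w,v')$, where $v'$ runs over the interior neighbors of $q_\del(n)$ in $D^\del$. Since $v$ and $w$ are joined inside $\B(z_e;2r)$, the numbers $G^\del_n(v,v')$ and $G^\del_n(w,v')$ vanish together. Hence
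$$\EE\big[M^\del_{n+1}(v)\,\big|\,q_\del[0,n]\big]=\frac{\sum_{v'}G^\del_n(v,v')}{\sum_{v'}G^\del_n(w,v')}=\frac{H_n(v)}{H_n(w)},$$
where the second equality comes from splitting $H_n$ according to the last step. $\Box$

\subsection{Subsequential limits}
\begin{Proposition}\label{tight}
Every sequence $\del\to0$ has a subsequence along which $q_\del$ converges in law, for the metric $d$, to a simple curve in $D\cap\C$ from $0$ to $z_e$.
\end{Proposition}

Let $Y:[0,\infty]\to\C$ be $q_\del$ run on the clock of $W$. That is, $Y$ moves with $W$ during the step that follows the last visit to each $q_\del(n)$, and rests at all other times. Two deterministic facts will be used.
\begin{itemize}
\item[(A)] On a closed time interval $I$, either $Y$ is constant or $Y(I)\subset W(I)$. Indeed, $Y=W$ while $Y$ moves and at both ends of each rest.
\item[(B)] Let $Y(t')=q_\del(k)$ at a step time $t'$. Then $W[t',\infty]$ is disjoint from $q_\del[0,k-1]$. If $t<t'$ is a step time and $Y(t)\ne Y(t')$, then on $[0,t]$ the curve $Y$ lies in $q_\del[0,k-1]$, and agrees with the curve $Y^{t'}$ built by the same rule from $W$ stopped at $t'$. Indeed, the last visits to $q_\del(0),\dots,q_\del(k-1)$ all precede $t'$.
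\end{itemize}

If $D=\ha\C$, the walk $W$ itself is not tight, so we discard its beginning. Fix a small $r_0>0$, and let $\Om=D\sem\lin{\B(0;r_0)}$. Let $\lambda$ be the first step time with $|W|\ge2r_0$ after the last visit of $W$ to $\lin{\B(0;r_0)}$. Put $\ha W=W(\lambda+\cdot)$ and $\ha Y=Y(\lambda+\cdot)$.

Given $W|_{[0,\lambda]}$, the path $\ha W$ is a walk conditioned to reach $w$ before leaving $\Om$. Let $g=G^\del_\Om(\cdot,w)$. Up to a stopping step time $\sigma$ not later than the arrival at $w$, the law of $\ha W$ has density $g(S_\sigma)/g(S_0)$ with respect to $S$ killed on leaving $\Om$. By Lemma \ref{Green} and the maximum principle, for small $\del$ we have $g(S_0)\ge c$, and $g\le C_\rho$ outside $\B(z_e;\rho)$. These constants may depend on $r_0$. The formula for the density has two consequences.
\begin{itemize}
\item[(C)] On the event $|S_\sigma-z_e|\ge\rho$, the density is at most $C_\rho$.
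\item[(D)] Given the past at $\sigma$, the probability that $\ha W$ later visits a vertex with $g\le\theta$ is at most $\theta/g(\ha W(\sigma))$.
\end{itemize}

\begin{Lemma}\label{tail}
Along any sequence $\del\to0$, the curves $\ha Y$ are tight for uniform convergence on $[0,\infty]$. Every limit a.s.\ lies in $\Om$ and has no nonconstant closed subcurve.
\end{Lemma}
{\bf Proof.} Let $\sigma_\rho$ be the first step time at which $\ha W\in\B(z_e;\rho)$. The exit time of $S$ from $\Om$ is tight. So by (C) and Donsker's theorem, $\sigma_\rho$ and the path stopped at $\sigma_\rho$ are tight. By (D) and Lemma \ref{Green}, for small $\rho$ and then small $\del$, the probability that $\ha W$ leaves $\B(z_e;\rho')$ after $\sigma_\rho$ is at most $C_{\rho'}/\ln(1/\rho)$. Let $\rho\to0$ for each $\rho'$. We find that $\ha W$ is tight on $[0,\infty]$, and that every limit stays at $z_e$ once it gets there. By (A), $\ha Y$ oscillates no more than $\ha W$ on any interval, so it is tight too.

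By Skorokhod's representation, let $(\ha W,\ha Y)\to(W_0,Y_0)$ a.s.\ along a subsequence. Property (A) passes to the limit. By (D) with $\sigma=0$ and Lemma \ref{Green}, $W_0$ enters $\{z\in\Om:G_\Om(z,z_e)<\theta\}$ with probability at most $C\theta$. So $W_0$ stays in $\Om$, and hence so does $Y_0$.

Suppose $Y_0(t_1)=Y_0(t_4)$ and $Y_0$ is not constant on $[t_1,t_4]$. Choose rational $t_2<t_3$ in $(t_1,t_4)$ such that $Y_0(t_1),Y_0(t_2),Y_0(t_3)$ are distinct, and let $A=Y_0[0,t_2]$. We use (A) on three intervals. It shows that $A\subset W_0[0,t_2]$ and that $W_0$ moves during $[t_2,t_3]$, so $z_e\notin A$. It also shows that $Y_0(t_4)\in W_0[t_3,t_4]$. So for some rational $\rho>0$,
\begin{equation}Y_0(t_2)\ne Y_0(t_3),\quad\diam(A)>\rho,\quad\dist(z_e,A)>\rho,\quad W_0[t_3,\infty]\cap A\ne\emptyset.\label{bad}\end{equation}
It remains to show that (\ref{bad}) has probability $0$ for fixed $t_2,t_3,\rho$.

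Fix $\theta<\rho/8$, and round $t_2,t_3$ to step times. On (\ref{bad}), for small $\del$, the first three conditions hold for $\ha Y$ and $A^\del=\ha Y[0,t_2]$, and $\ha W$ comes within $\theta$ of $A^\del$ at a step time after $t_3$. By (B), $\ha W[t_3,\infty]$ misses $A^\del$, and $A^\del$ equals the connected set $Y^{\lambda+t_3}[\lambda,\lambda+t_2]$, which is known at time $t_3$. Wait until $\ha W$ first comes within $\theta$ of the latter set after $t_3$. To reach $w$, it must then move a distance $\rho/4$ without meeting the set, and at that moment it is outside $\B(z_e;\rho/2)$. By (C) and (\ref{Beurling}), this has probability at most $C_\rho(\theta+\del)^c$. Let $\del\to0$, using Fatou's lemma, and then $\theta\to0$. $\Box$

\vskip 3mm
\no{\bf Proof of Proposition \ref{tight}.} Take $\eps>0$ with $\lin{\B(0;\eps)}\subset D\sem\{z_e\}$. The walk $\ha W$ crosses, in order, the annuli $\{\rho<|z|<3\rho\}$ with $\rho=4^jr_0\le\eps/4$, $j\ge1$. On each of them, $g$ varies by at most an absolute factor, by Harnack's inequality. So in each of them, given the past, $\ha W$ traces a circuit around $0$ with probability bounded below by an absolute constant. Choose $r_0$ so small that some circuit is traced with probability at least $1-\eps$, for all small $\del$. On this event (B) gives $Y[0,\lambda]\subset\B(0;\eps)$, so $d(q_\del,\ha Y)\le2\eps$. Since $\eps$ is arbitrary and the space of curves is complete, Lemma \ref{tail} shows that $q_\del$ is tight.

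Let $\beta$ be a subsequential limit, taken jointly with the curves $\ha Y$ for a sequence $\eps\to0$. Almost surely, for arbitrarily small $\eps$, $\beta$ consists of a curve in $\lin{\B(0;\eps)}$ followed by a curve in $D\sem\{0,\infty\}$ with no nonconstant closed subcurve. Suppose $\beta$ had a nonconstant closed subcurve based at $z$. If $z\ne0$, then for small $\eps$ it lies within the second part. If $z=0$, then for small $\eps$ it leaves $\lin{\B(0;\eps)}$, so the second part visits $0$. Both are impossible. $\Box$

\subsection{Convergence of the integrated martingales}
\begin{Proposition}\label{limit-mart}
Every limit $\beta$ in Proposition \ref{tight} has the martingale property.
\end{Proposition}
{\bf Proof.} Fix $s_0>s_-$, and take $r$ as in (\ref{Koebe}). Fix $z\in\B(z_e;r)$ and vertices $v\to z$. Let $n(s)$ be the first $n$ such that $u_n\ge s$ or $n=n_*$. These are stopping times, so $m^\del_s=M^\del_{n(s)}(v)$ is a uniformly bounded martingale in $s$, by Proposition \ref{disc-mart}. If $n<n_*$ and $u_n<\sigma\le u_{n+1}$, then $n(\sigma)=n+1$. So summing (\ref{disc-Had}) gives, for $s_-<s<s'\le s_0$,
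\begin{equation}R^\del_{n(s)}(v)-R^\del_{n(s')}(v)=\int_{u_{n(s)}}^{u_{n(s')}}m^\del_\sigma\,d\sigma.\label{disc-integrated}\end{equation}

Couple the curves so that $q_\del\to\beta$ a.s., and give each $q_\del$ a parameter in $[-\infty,T]$ that makes the convergence uniform. Suppose $n=n_\del$ is such that the parameter of $q_\del(n)$ tends to some $t\in(-\infty,T)$. Then Lemma \ref{Green} gives $u_n\to u(t)$, and $R^\del_n(v)\to R_t(z)$ if $z\in D_t$. Now $u_n$ increases with $n$, and $u$ is strictly increasing. Also, by (\ref{Koebe}), every limit point of the parameter of $q_\del(n_*)$ exceeds $t_{s_0}$. Hence the parameter of $q_\del(n(s))$ tends to $t_s$, and $u_{n(s)}\to s$. The same holds for $s'$. Comparing (\ref{disc-integrated}) with (\ref{integrated}), we get a.s.
$$q_\del|_{[0,n(s)]}\to\beta|_{[-\infty,t_s]},\qquad\int_s^{s'}m^\del_\sigma\,d\sigma\to\int_s^{s'}m_\sigma(z)\,d\sigma.$$

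Let $\Psi$ be a bounded continuous function of a curve. Since $m^\del$ is a martingale,
$$\EE\Big[\Psi(q_\del|_{[0,n(s)]})\,\frac1{s'-s}\int_s^{s'}m^\del_\sigma\,d\sigma\Big]$$
does not depend on $s'\in(s,s_0]$. By bounded convergence, the continuous function $\sigma\mapsto\EE[\Psi(\beta|_{[-\infty,t_s]})\,m_\sigma(z)]$ has the same average over every interval $[s,s']$. So it is constant on $[s,s_0]$. This is the martingale property. $\Box$

\subsection{Convergence of the curves}\label{end}
{\bf Proof of Theorem \ref{well-posed}(iii) and Theorem \ref{main}.} Let $\beta$ be any subsequential limit of $q_\del$. By Propositions \ref{tight} and \ref{limit-mart} and Theorem \ref{char}, $\beta$ is a simple curve from $0$ to $z_e$, driven by a maximal solution of (\ref{eqn}) for a copy $B$ of $B^{(2)}_\R$. Conditioning on $B$ proves Theorem \ref{well-posed}(iii). By Theorem \ref{well-posed}(ii) there is no other maximal solution. So, given $B$, the curve $\beta$ is a.s.\ the $\LERW(D;0\to z_e)$ curve defined from $B$.

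Thus all subsequential limits have the law of $\gamma_0$, extended by its end points, and $q_\del\to\gamma_0$ in law. By Skorokhod's representation, for all small $\del$ there is a coupling with $\PP[d(q_\del,\gamma_0)<\eps]>1-\eps$. On this event the definition of $d$ provides $\til u$. It can be chosen measurably, since countably many homeomorphisms suffice in that definition. $\Box$

\subsection{Conformal invariance}
For finite end points, the other two properties of continuous LERW proved in \cite{int-LERW} now follow without further computation.

\begin{Corollary}
Let $\gamma_0$ be an $\LERW(D;0\to z_e)$ curve.\\
(i) For each $z\in D\sem\{0\}$, $M_t(z)$, $t<T_0$, is a continuous local martingale.\\
(ii) If $V$ maps $D$ conformally onto $D^*$, with $V(0)=0$ and $V(z_e)\ne\infty$, then $V\circ\gamma_0$ is a time-change of an $\LERW(D^*;0\to V(z_e))$ curve.
\end{Corollary}
{\bf Proof.} Brownian motion does not hit points. So by (A), (C) and the proof of Proposition \ref{tight}, $\gamma_0$ a.s.\ misses any given point other than $0$ and $z_e$. It has the martingale property by Proposition \ref{limit-mart}. Part (i) follows from Step 1 in the proof of Theorem \ref{char}, using the domains $U$ with $z\notin\lin U$.

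For (ii), $V\circ\gamma_0$ is a.s.\ a simple curve in $D^*\cap\C$. Green functions are conformally invariant. So $V$ shifts the clock $u$ by a deterministic constant and preserves the left side of (\ref{integrated}). Hence $V\circ\gamma_0$ has the martingale property in $D^*$, and Theorems \ref{char} and \ref{well-posed} identify its law. $\Box$

\end{document}
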